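\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the functional equation of the twisted Ruelle zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $R(s)$ be the Ruelle zeta function of a cofinite Fuchsian group, twisted by a unitary
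multiplier system of any dimension and any real weight, and let $\varphi(s)$ be the scattering
determinant. Jorgenson, Lee and Smajlovi\'c expressed $R(s)\varphi(s)R(-s)\varphi(-s)$ in terms of
sines and deduced the order of $R(s)$ at $s=0$ together with its lead coefficient, up to sign.
We give a short proof of these results in the same generality. The resolvent trace formula
represents the logarithm of this product as an integral over a segment of length one. In the upper
half plane the identity and elliptic parts of the integrand have Fourier expansions, and termwise
integration turns them into logarithms of sines. Neither regularized determinants nor the Barnes
$G$-function are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{R-torsion, the Ruelle zeta function and the Fried conjecture}
Reidemeister torsion, or R-torsion, is computed from a cell decomposition of a manifold and an
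acyclic representation of its fundamental group. The Ruelle zeta function is an Euler product over
closed geodesics, twisted by such a representation. Fried \cite{Fr86a,Fr86b} discovered that for
compact hyperbolic manifolds, and for the unit tangent bundles of compact hyperbolic orbifold
surfaces, the torsion can be read off from the zeta function at $s=0$. Statements of this kind now go
by the name of the Fried conjecture; see the surveys \cite{Sh21} and \cite{Sp26}.

On a hyperbolic surface, the behavior at $s=0$ is governed by a functional equation relating $s$ to
$-s$. Jorgenson, Lee and Smajlovi\'c \cite{JLS24} found this equation for all surfaces of finite
area, with cusps and elliptic points allowed, and for all unitary multiplier systems.

\subsection{The purpose of this article}
Our aim is to give a simpler proof of the main results of \cite{JLS24}.

First, for a multiplier system of weight $2k$ with degree of singularity $\tau_0$, we prove that
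\[
R(s)\varphi(s)\,R(-s)\varphi(-s)
=T(k+s)\,T(k-s)\left(\frac{k^2-s^2}{s^2(s^2-\frac14)}\right)^{\tau_0},
\]
where $T$ is the quotient of sines defined in \eqref{eq:T}. This is
\cite[Proposition 3.3]{JLS24}; see Proposition \ref{prop:ruelle}. Second, we obtain the order and,
up to sign, the lead coefficient of $R(s)$ at $s=0$, by one argument for all $k$. This is
\cite[Theorem 3.6]{JLS24}; see Theorem \ref{thm:main}, and Remark \ref{rem:misprint} for a
misprinted exponent. Third, we recover the instances of the Fried conjecture in
\cite[Theorems 4.1 and 5.1]{JLS24}.

The proof rests on the integral
\begin{equation}\label{eq:key}
\int_s^{s+1}\frac{e^{i(2w-1)\theta}}{\sin\theta}\,dw=\frac{e^{2is\theta}}{\theta}.
\end{equation}
For $\theta=i\ell/2$, with $\ell$ the length of a closed geodesic, \eqref{eq:key} removes the
denominator $\sinh(\ell/2)$ from a hyperbolic term of the trace formula. In this way it converts the
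logarithmic derivative of the Selberg zeta function into the logarithm of Ruelle's Euler product. We
use \eqref{eq:key} for real $\theta$, where it removes the denominator $\sin\theta$ from an elliptic
term. What remains is again the logarithm of an Euler product, now with finitely many factors, and
these factors are the sines in $T$.

\subsection{Comparison to earlier results}
The proof in \cite{JLS24}, like Teo's proof for the trivial multiplier \cite{Te20}, begins with the
expression of the Selberg zeta function $Z(s)$ as a regularized determinant. In general that
expression is due to Gong \cite{Go95}, who derived it from Fischer's resolvent trace formula
\cite{Fi87}. The quotient $\kappa(s)=Z(1-s)/Z(s)$ is written through fractional powers of Gamma and
Barnes functions, and $\kappa(s+1)/\kappa(s)$ is then reduced to sines by the reflection and
multiplication formulas. We begin one step earlier, with the trace formula, and never compute
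$\kappa(s)$. The logarithms we use are given by convergent series, so there are no branches to follow and
no constant of integration to determine.

The identity $R(s)R(-s)=\kappa(s+1)/\kappa(s)$, and its use in the form of an integral, go back to
Fried's treatment of compact surfaces \cite{Fr86b}. His method was developed by Frahm and Spilioti
\cite{FS23}, by Yamaguchi \cite{Ya22}, and by B\'enard, Frahm and Spilioti \cite{BFS23}. These
papers have no cusps, but they allow non-unitary twists, which we do not, and \cite{BFS23} also
determines the sign at $s=0$. For smooth compact quotients, Bunke and Olbrich
\cite[Section 7]{BO94} fix the constant in the functional equation by letting $s\to i\infty$.
Reading the identity term as a sum over imaginary lengths is an idea of Cartier and Voros
\cite{CV90}. The step added here is to expand the integrand before integrating it, which is
Lemma \ref{lem:integrals}.

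\subsection{Outline of the article}
Section \ref{sec:prelim} fixes notation and states the classical facts we use. The functional
equation and the theorem on $s=0$ are proved in Section \ref{sec:ruelle}. Section \ref{sec:torsion}
contains the comparison with R-torsion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Let $\Gamma\subset\SL(2,\R)$ be a discrete subgroup containing $-I_2$ whose quotient
$\Gamma\backslash\mathbb{H}$ has finite area $\omega$. Suppose that the quotient has genus $g$, has
$\tau\ge0$ cusps, and has $\rho\ge0$ elliptic points, of orders $\nu_1,\dots,\nu_\rho$. By the
Gauss--Bonnet formula,
\begin{equation}\label{eq:area}
\frac{\omega}{2\pi}+\sum_{j=1}^{\rho}\frac1{\nu_j}=2g-2+\rho+\tau .
\end{equation}
The stabilizer of the $j$-th cusp is generated by $-I_2$ and an element $S_j$ conjugate in
$\SL(2,\R)$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The stabilizer of the
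$j$-th elliptic point is generated by an element $R_j$ conjugate to
$\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$
with $\theta=\pi/\nu_j$.

\subsection{Unitary multiplier systems}
Fix a unitary multiplier system $\chi$ on $\Gamma$ of dimension $m$ and weight $2k\in\R$, in the
sense of \cite[Section 1.3]{Fi87}; in particular $\chi(-I_2)=e^{-2\pi ik}I_m$. The index $p$ always
runs from $1$ to $m$, and empty products equal $1$.

Write the eigenvalues of $\chi(S_j)$ as $e^{2\pi i\beta_{jp}}$ with $0\le\beta_{jp}<1$. Let $\tau_0$
be the number of pairs $(j,p)$ with $\beta_{jp}=0$, and put
\[
b=\sum_{j,p}\left(\tfrac12-\beta_{jp}\right),\qquad B=\prod_{\beta_{jp}\ne0}\sin(\pi\beta_{jp}).
\]
Since $\chi(R_j)^{\nu_j}=e^{-2\pi ik}I_m$, the eigenvalues of $\chi(R_j)$ are $e^{-2\pi ix_{jp}}$ with
\[
x_{jp}=\frac{k+\alpha_{jp}}{\nu_j},\qquad \alpha_{jp}\in\{0,\dots,\nu_j-1\}.
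\]
Let $\tilde\tau_0$ be the number of pairs $(j,p)$ with $x_{jp}\in\Z$; it is zero if $k\notin\Z$.
Finally, set $\mu=m(2g-2+\rho+\tau)$ and
\begin{equation}\label{eq:T}
T(z)=\frac{2^{m(2g-2)}}{B}\,(\sin\pi z)^{\mu}
\prod_{j=1}^{\rho}\prod_{p=1}^m\left(\sin\frac{\pi(z+\alpha_{jp})}{\nu_j}\right)^{-1}.
\end{equation}

\subsection{Three elementary expansions}
Let $\psi$ be the logarithmic derivative of the Gamma function. For $\Im z>0$ and $0<\theta<\pi$,
\begin{gather}
\psi(1-z)-\psi(z)=\pi\cot\pi z=-\pi i\Big(1+2\sum_{n\ge1}e^{2\pi inz}\Big),\label{eq:cot}\\
\sum_{n\in\Z}\frac{e^{-2in\theta}}{z+n}=\frac{2\pi i\,e^{2i\theta z}}{e^{2\pi iz}-1}
=-2\pi i\sum_{q\ge0}e^{2i(\theta+\pi q)z}.\label{eq:fourier}
\end{gather}
The first equality in \eqref{eq:fourier} is the Fourier series of $\theta\mapsto e^{2i\theta z}$ on
$(0,\pi)$. For $x\in\R$ and $\Im s>0$, define
\begin{equation}\label{eq:Lambda}
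\Lambda(x,s)=-2\pi is-\sum_{n\ge1}\frac{2\cos(2\pi nx)}{n}\,e^{2\pi ins}.
\end{equation}
The power series of the logarithm gives
\begin{equation}\label{eq:expLambda}
e^{\Lambda(x,s)}=e^{-2\pi is}\big(1-e^{2\pi i(s+x)}\big)\big(1-e^{2\pi i(s-x)}\big)
=4\sin\pi(x+s)\,\sin\pi(x-s).
\end{equation}

\subsection{Scattering determinant}
Let $\varphi(s)$ be the determinant of the $\tau_0\times\tau_0$ scattering matrix of $\chi$. We need
the following facts from \cite[Section 1.5]{Fi87}. The function $\varphi$ is meromorphic on $\C$, has
modulus one on the line $\Re s=\frac12$, and satisfies $\varphi(s)\varphi(1-s)=1$. It factors as
\begin{equation}\label{eq:L}
\varphi(s)=L(s)\tilde\varphi(s),\qquad
L(s)=d(1)\,e^{c_1s}\left(\frac{\Gamma(s)\Gamma(s-\frac12)}{\Gamma(s-k)\Gamma(s+k)}\right)^{\tau_0},
\end{equation}
where the constants $d(1)\ne0$ and $c_1$ are chosen so that, for $\Re s>1$, the function
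$\tilde\varphi$ is a general Dirichlet series with first term $1$. When $\tau_0=0$ we take
$\varphi=\tilde\varphi=L=d(1)=1$. Define $n_0\in\Z$ and $a_{n_0}\neq0$ by
$\tilde\varphi(s)\sim a_{n_0}s^{n_0}$ as $s\to0$.

\subsection{The Selberg and Ruelle zeta functions}
Let $P_0$ run over the primitive hyperbolic conjugacy classes of $\Gamma$ with $\tr P_0>2$, and let
$N(P_0)$ denote the norm. For $\Re s>1$ put
\[
R(s)=\prod_{P_0}\det\big(I_m-\chi(P_0)N(P_0)^{-s}\big),\qquad Z(s)=\prod_{n\ge0}R(s+n).
\]
The function $Z(s)$ continues meromorphically to $\C$ by \cite[pp.~496--501]{He83}, and hence so does
$R(s)=Z(s)/Z(s+1)$.

\subsection{The resolvent trace formula}
The identity, elliptic and parabolic classes contribute to the trace formula through the function
\[
W(s)=W_I(s)+\sum_{j=1}^\rho\sum_{p=1}^m E_{\nu_j,\alpha_{jp}}(s)+W_{\rm par}(s),
\]
where, with $\theta$ running over $\pi/\nu,2\pi/\nu,\dots,(\nu-1)\pi/\nu$,
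\begin{align}
W_I(s)&=-\frac{m\omega}{4\pi}(2s-1)\big(\psi(s+k)+\psi(s-k)\big),\notag\\
E_{\nu,\alpha}(s)&=\sum_{\theta}\frac{ie^{-2i\alpha\theta}}{2\nu\sin\theta}
\sum_{n\ge0}\left(\frac{e^{-(2n+1)i\theta}}{s-k+n}-\frac{e^{(2n+1)i\theta}}{s+k+n}\right),
\label{eq:E}\\
W_{\rm par}(s)&=-\log(2^{m\tau}B)+b\big(\psi(s+k)-\psi(s-k)\big)
+\tau_0\big(\psi(s-k)-\psi(s)-\psi(s+\tfrac12)\big).\notag
\end{align}
These functions are meromorphic on $\C$ with only real poles. Let $\frac14+r_n^2$ be the eigenvalues,
with multiplicity, of $-y^2(\partial_x^2+\partial_y^2)+2iky\,\partial_x$ on square-integrable forms
of weight $2k$ and multiplier $\chi$. The Selberg trace formula for a difference of two resolvents
reads as follows.

\begin{theorem}[{\cite[Chapter 2, especially Section 2.5]{Fi87}; see also \cite[Chapter 9]{He83}}]
\label{thm:trace}
For $\Re s,\Re a>\max(1,|k|)$, let
\[
h(r)=\frac1{r^2+(s-\frac12)^2}-\frac1{r^2+(a-\frac12)^2},\qquad
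f(r)=\frac{\varphi'}{\varphi}\big(\tfrac12+ir\big).
\]
Then $\sum_n(1+|r_n|)^{-4}$ and $\int_\R|f(r)|(1+|r|)^{-4}dr$ are finite, and
\begin{equation}\label{eq:trace}
\sum_nh(r_n)-Ch(0)-\frac1{4\pi}\int_\R h(r)f(r)\,dr
=\frac{(Z'/Z+W)(s)}{2s-1}-\frac{(Z'/Z+W)(a)}{2a-1}.
\end{equation}
Here $C$ is a constant determined by the scattering matrix at $\frac12$, whose value will not matter.
\end{theorem}

\begin{remark}
The term of \eqref{eq:E} with $\theta=\pi q/\nu_j$, summed over $p$, is the contribution of the class
of $R_j^q$; note that $\sum_pe^{-2i\alpha_{jp}\theta}=e^{2ik\theta}\tr\chi(R_j^q)$. It is often
printed in terms of $\psi$, by way of the formula
$\sum_{n\ge0}c(n)/(z+n)=-\nu^{-1}\sum_{\ell=0}^{\nu-1}c(\ell)\psi((z+\ell)/\nu)$ for a $\nu$-periodic
sequence $c$ of mean zero. Some sources, such as \cite[Theorem 4.1]{Te21}, also carry out the sum
over $\theta$, using
$\sum_\theta ie^{-(2n+1)i\theta}/\sin\theta=\nu-1-2n$ for $0\le n<\nu$. We need neither rewriting.
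\end{remark}

\section{Ruelle zeta function}\label{sec:ruelle}

\subsection{The logarithmic derivative of the Selberg zeta function}
We need the functional equation of $Z(s)$ only in its differentiated form. This is classical, and we
include a proof, modeled on Stone's formula for a spectral measure.

\begin{proposition}\label{prop:selberg}
The function $Y(s)=\dfrac{Z(1-s)}{Z(s)\varphi(s)}$ satisfies $\dfrac{Y'}{Y}(s)=W(s)+W(1-s)$.
\end{proposition}

\begin{proof}
By analytic continuation, \eqref{eq:trace} holds for all non-real $s$ and $a$ with real part greater
than $\frac12$. Fix $t>0$ such that $t^2\neq r_n^2$ for all $n$ and $Z'/Z$ is regular at
$\frac12\pm it$. Take $s=\frac12+\varepsilon+it$ and $a=\bar s$, so that
\[
h(r)=\frac{-2iy}{u^2+y^2},\qquad u=r^2-t^2+\varepsilon^2,\quad y=2\varepsilon t,
\]
and let $\varepsilon\to0^+$. When $r^2$ is real and bounded away from $t^2$, we have
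$h(r)=O(\varepsilon(1+|r|)^{-4})$. Thus on the left of \eqref{eq:trace} only the integral near
$r=\pm t$ survives. There $y/(u^2+y^2)$ is a Poisson kernel of mass $\pi$ in the variable $u$, and
$|du|=2|r|\,dr$. Since $f$ is continuous and even, $\int hf\to-2\pi if(t)/t$. In the limit,
\eqref{eq:trace} becomes
\[
-\frac{f(t)}{2it}=\frac{(Z'/Z+W)(\frac12+it)+(Z'/Z+W)(\frac12-it)}{2it}.
\]
This is the assertion at $\frac12+it$. Only a discrete set of $t$ was excluded, so the identity
theorem gives it everywhere.
\end{proof}

\subsection{The functional equation of the Ruelle zeta function}

\begin{proposition}\label{prop:ruelle}
As meromorphic functions on $\C$,
\begin{equation}\label{eq:FE}
R(s)\varphi(s)\,R(-s)\varphi(-s)
=T(k+s)\,T(k-s)\left(\frac{k^2-s^2}{s^2(s^2-\frac14)}\right)^{\tau_0}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $\Im s>0$. For $F$ holomorphic off the real axis, write
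\[
\langle F\rangle=\int_s^{s+1}\big(F(w)+F(1-w)\big)\,dw,
\]
where the path is the horizontal segment. Since $\varphi(s+1)\varphi(-s)=1$,
Proposition \ref{prop:selberg} gives
\[
R(s)\varphi(s)\,R(-s)\varphi(-s)=\frac{Z(s)Z(-s)\varphi(s)}{Z(s+1)Z(1-s)\varphi(s+1)}
=\frac{Y(s+1)}{Y(s)}=\exp\langle W\rangle .
\]
By parts (i) and (ii) of Lemma \ref{lem:integrals} below, together with \eqref{eq:area},
\[
\langle W\rangle=\mu\,\Lambda(k,s)-\sum_{j,p}\Lambda(x_{jp},s/\nu_j)+\langle W_{\rm par}\rangle .
\]
Now exponentiate, using \eqref{eq:expLambda} and part (iii) of the lemma. The resulting power of $4$
is $\mu-m\rho-m\tau=m(2g-2)$, and we obtain \eqref{eq:FE}.
\end{proof}

\begin{lemma}\label{lem:integrals}
Let $\Im s>0$, let $\nu\ge2$ and $\alpha$ be integers, and put $x=(k+\alpha)/\nu$. Then
\begin{enumerate}[label={\rm(\roman*)},itemsep=4pt]
\item $\displaystyle\langle W_I\rangle=\frac{m\omega}{2\pi}\,\Lambda(k,s)$;
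\item $\displaystyle\langle E_{\nu,\alpha}\rangle=\frac1\nu\,\Lambda(k,s)-\Lambda(x,s/\nu)$;
\item $\displaystyle\exp\langle W_{\rm par}\rangle
=(2^{m\tau}B)^{-2}\left(\frac{k^2-s^2}{s^2(s^2-\frac14)}\right)^{\tau_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential series below converge geometrically on the segment from $s$ to $s+1$, so they may be
integrated term by term.

(i) Applying \eqref{eq:cot} with $z=w\pm k$, we get
\[
W_I(w)+W_I(1-w)=\frac{m\omega}{2\pi}\,(-\pi i)(2w-1)\Big(1+\sum_{n\ge1}2\cos(2\pi nk)\,e^{2\pi inw}\Big).
\]
The integrals of $2w-1$ and of $(2w-1)e^{2\pi inw}$ over the segment are $2s$ and
$e^{2\pi ins}/(\pi in)$, respectively. Comparison with \eqref{eq:Lambda} gives (i).

(ii) Substitute $n\mapsto-n-1$ in $E_{\nu,\alpha}(1-w)$. This shows that
$E_{\nu,\alpha}(w)+E_{\nu,\alpha}(1-w)$ is given by the formula \eqref{eq:E} at $w$, but with $n$
running over all of $\Z$. Next replace $\theta$ by $\pi-\theta$ in the second fraction of
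\eqref{eq:E}, and apply \eqref{eq:fourier}:
\begin{align*}
E_{\nu,\alpha}(w)+E_{\nu,\alpha}(1-w)
&=\sum_\pm\sum_\theta\frac{ie^{i(\pm2\alpha-1)\theta}}{2\nu\sin\theta}
\sum_{n\in\Z}\frac{e^{-2in\theta}}{w\pm k+n}\\
&=\frac\pi\nu\sum_\pm\sum_\theta\sum_{q\ge0}
\frac{e^{i(\pm2\alpha-1)\theta}}{\sin\theta}\,e^{2i(\theta+\pi q)(w\pm k)}.
\end{align*}
The last fraction has period $\pi$ in $\theta$, and $\theta+\pi q$ runs once through the angles
$\theta_n=\pi n/\nu$ with $n\ge1$ and $\nu\nmid n$. Hence, by \eqref{eq:key},
\[
\langle E_{\nu,\alpha}\rangle
=\frac\pi\nu\sum_{n\ge1,\ \nu\nmid n}2\cos(2\pi nx)\int_s^{s+1}\frac{e^{i(2w-1)\theta_n}}{\sin\theta_n}\,dw
=\sum_{n\ge1,\ \nu\nmid n}\frac{2\cos(2\pi nx)}{n}\,e^{2\pi ins/\nu}.
\]
Taken over all $n\geq 1$, the last series equals $-2\pi is/\nu-\Lambda(x,s/\nu)$. Taken over the
multiples of $\nu$, it equals $-2\pi is/\nu-\Lambda(k,s)/\nu$, because $\nu x\equiv k\pmod 1$.
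Subtraction gives (ii).

(iii) The constant term of $W_{\rm par}$ yields the factor $(2^{m\tau}B)^{-2}$. The term with
coefficient $b$ contributes $b\pi\big(\cot\pi(w-k)-\cot\pi(w+k)\big)$ to the integrand, and this
integrates to zero by \eqref{eq:cot}. For real $v$, the function $\psi(w+v)+\psi(1-w+v)$ is the
logarithmic derivative of $\Gamma(w+v)/\Gamma(1-w+v)$, so that
\[
\exp\big\langle\psi(\,\cdot+v)\big\rangle
=\frac{\Gamma(v+s+1)}{\Gamma(v+s)}\cdot\frac{\Gamma(v-s+1)}{\Gamma(v-s)}=v^2-s^2 .
\]
Taking $v=-k$, $0$ and $\frac12$ gives (iii).
\end{proof}

The rational factor in \eqref{eq:FE} simplifies when $\varphi$ is replaced by $\tilde\varphi$, as in
\cite[Corollary 3.4]{JLS24}.

\begin{corollary}\label{cor:tilde}
Let $T_1(z)=d(1)^{-1}(\sin\pi z)^{-\tau_0}\,T(z)$. Then
\[
R(s)\tilde\varphi(s)\,R(-s)\tilde\varphi(-s)
=T_1(k+s)\,T_1(k-s)\left(\frac{\sin\pi s\,\cos\pi s}{s}\right)^{\tau_0}.
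\]
\end{corollary}

\begin{proof}
We have $\Gamma(z)\Gamma(-z)=-\pi/(z\sin\pi z)$ and
$\Gamma(s-\frac12)\Gamma(-s-\frac12)=\pi/\big((\frac14-s^2)\cos\pi s\big)$. So \eqref{eq:L} gives
\[
L(s)L(-s)=d(1)^2\left(\frac{(k^2-s^2)\sin\pi(k+s)\,\sin\pi(k-s)}
{s\,(s^2-\frac14)\sin\pi s\,\cos\pi s}\right)^{\tau_0}.
\]
Divide \eqref{eq:FE} by this.
\end{proof}

\subsection{The order and the lead term of $R(s)$ at $s=0$}

\begin{theorem}\label{thm:main}
Let $\ord_R(0)$ be the order of $R(s)$ at $s=0$, and put $c(\chi,\Gamma)=2^{-m(2g-2)}d(1)B$.
If $k\notin\Z$, then $\ord_R(0)=-n_0$ and
\[
\lim_{s\to0}s^{-\ord_R(0)}R(s)=\pm\frac{\pi^{\tau_0/2}(\sin\pi k)^{\mu-\tau_0}}{a_{n_0}\,c(\chi,\Gamma)}
\prod_{j,p}\frac1{\sin\pi x_{jp}} .
\]
If $k\in\Z$, then $\ord_R(0)=\mu-\tau_0-\tilde\tau_0-n_0$ and
\[
\lim_{s\to0}s^{-\ord_R(0)}R(s)=\pm\frac{\pi^{\mu-\tau_0/2-\tilde\tau_0}}{a_{n_0}\,c(\chi,\Gamma)}
\prod_{\substack{j,p\\x_{jp}\in\Z}}\nu_j\prod_{\substack{j,p\\x_{jp}\notin\Z}}\frac1{\sin\pi x_{jp}} .
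\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:tilde}, the meromorphic function $Q(s)=R(s)\tilde\varphi(s)/T_1(k+s)$ satisfies
$Q(s)Q(-s)\to\pi^{\tau_0}$ as $s\to0$. The functions $Q(s)$ and $Q(-s)$ have the same order at $0$.
That order is therefore zero, and $Q(0)=\pm\pi^{\tau_0/2}$. In other words,
\[
R(s)\sim\pm\frac{\pi^{\tau_0/2}}{a_{n_0}\,c(\chi,\Gamma)}\;s^{-n_0}\,
\frac{\big(\sin\pi(k+s)\big)^{\mu-\tau_0}}{\prod_{j,p}\sin\pi(x_{jp}+s/\nu_j)}
\qquad\text{as }s\to0 .
\]
Both cases follow, since $\sin\pi(n+z)\sim(-1)^n\pi z$ as $z\to0$ for $n\in\Z$.
\end{proof}

\begin{remark}\label{rem:misprint}
In \cite{JLS24} the limits are stated in squared form, and the sines are grouped according to the
residue of $-\alpha_{jp}$ modulo $\nu_j$. Apart from notation there is one difference. In the arXiv
version, Proposition 3.3, Corollary 3.4 and the case $k\notin\Z$ of Theorem 3.6 have
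$m(2g-2-\rho+\tau)$ where we have $\mu=m(2g-2+\rho+\tau)$. The minus sign is a misprint: both
Lemma 3.5 of that paper and its formula for $\ord_R(0)$ lead to $\mu$.

For trivial $\chi$ and $k=0$, equation \eqref{eq:FE} reduces to \cite[Theorem 3.1]{Te20}. If in
addition $\Gamma=\SL(2,\Z)$, then $\mu=\tau_0=1$, $\tilde\tau_0=2$, $n_0=0$ and
$a_{n_0}d(1)=\sqrt\pi/6$. Theorem \ref{thm:main} gives $s^2R(s)\to\pm9/\pi^2$, in agreement with
\cite{Te20}.
\end{remark}

\section{R-torsion of Seifert fibered spaces}\label{sec:torsion}

Suppose that $\tau=0$ and $k\notin\Z$. Since $2|\sin\pi x|=|1-e^{\pm2\pi ix}|$ for real $x$,
Theorem \ref{thm:main} says that
\begin{equation}\label{eq:R0}
|R(0)|=\big|1-e^{2\pi ik}\big|^{m(2g-2+\rho)}\prod_{j=1}^\rho\big|\det\big(I_m-\chi(R_j)\big)\big|^{-1}.
\end{equation}
Let $X$ be a closed orientable Seifert fibered space over an orientable surface of genus $g\ge1$,
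with exceptional fibers $\ell_1,\dots,\ell_\rho$ of orders $\nu_1,\dots,\nu_\rho$. We quote two
evaluations of its R-torsion. Each is in its author's normalization, and the two normalizations are
inverse to each other.

Let $\sigma:\pi_1(X)\to\SL(m,\C)$ be irreducible and acyclic, so that the regular fiber acts by a
scalar $\lambda\ne1$. Kitano \cite{Ki96} shows that
\[
|\Tor(X;\sigma)|=|1-\lambda|^{-m(2g-2+\rho)}\prod_{j=1}^\rho\big|\det\big(I_m-\sigma(\ell_j)\big)\big| .
\]
Next, take an $\SL(2,\C)$-representation in which the regular fiber acts by $-I_2$ and $\ell_j$ has
eigenvalues $e^{\pm\pi i\eta_j/\nu_j}$. Let $\sigma_{2N}$ be its composition with the irreducible
$2N$-dimensional representation of $\SL(2,\C)$. Yamaguchi \cite[Proposition 4.8]{Ya17} shows that
\[
\Tor(X;\sigma_{2N})=2^{2N(2g-2+\rho)}\prod_{j=1}^\rho\prod_{n=1}^N
\left(2\sin\frac{\pi(2n-1)\eta_j}{2\nu_j}\right)^{-2}.
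\]
As in \cite[Theorems 4.1 and 5.1]{JLS24}, the multiplier system is part of the hypothesis in the
following statement.

\begin{corollary}
{\rm(i)} Suppose that $\chi$ has dimension $m$, that $e^{2\pi ik}=\lambda$, and that each $\chi(R_j)$
has the same eigenvalues as $\sigma(\ell_j)$. Then $|\Tor(X;\sigma)|=|R(0)|^{-1}$.

{\rm(ii)} Suppose that $\chi$ has dimension $2N$ and weight $2k=1$, and that each $\chi(R_j)$ has the
eigenvalues $e^{\pm\pi i(2n-1)\eta_j/\nu_j}$, $1\le n\le N$. Then $\Tor(X;\sigma_{2N})=|R(0)|$.
\end{corollary}

\begin{proof}
Compare the two evaluations with \eqref{eq:R0}. For (ii), use $|1-e^{2\pi ik}|=2$ and
$(1-e^{i\theta})(1-e^{-i\theta})=(2\sin(\theta/2))^2$.
\end{proof}

\end{document}
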